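# Closed differential equations for the spectral determinants of the 't Hooft model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the meson spectrum of two-dimensional QCD at large $N_c$, for arbitrary positive quark masses. The recently proved Fateev–Lukyanov–Zamolodchikov (FLZ) identities express the spectral determinants through Baxter $Q$-functions, which must still be found from a difference equation. We show that the $Q$-functions can be eliminated. A first-order operator in the Fourier variable, the spectral parameter and the quark masses commutes with the Baxter equation. It leads to a Lax pair, and from there to two closed nonlinear differential equations for the even and odd determinants. With one explicit integral as initial value, these equations have exactly one regular solution, so they determine the whole two-flavor spectrum. As applications we obtain a recursion for all spectral sums, a theorem on their arithmetic structure, and an exact equation for the dependence of each meson mass on the coupling. The Lax pair extends to the Ising meson problem and to the 't Hooft model in an electric field.

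## 1 Introduction

Planar QCD in two dimensions is one of the few confining gauge theories whose bound states obey an exact linear equation. For quarks of masses $m_1,m_2>0$ and 't Hooft coupling $g^2$, the meson wave function satisfies [1]

$$
s\,\varphi(x)=\Big(\frac{\alpha_1}{x}+\frac{\alpha_2}{1-x}\Big)\varphi(x)-\mathrm P\!\!\int_0^1\frac{\varphi(y)\,dy}{(x-y)^2},\qquad \alpha_j=\frac{\pi m_j^2}{g^2}-1 .\tag{1.1}
$$

The eigenvalues $s_n$ give the meson masses by $M_n^2=g^2s_n/\pi$. The literature usually writes $s=2\pi^2\lambda$. We put $\alpha=(\alpha_1+\alpha_2)/2$ and $\beta=(\alpha_2-\alpha_1)/2$, so the physical region is $\mathcal M=\{|\beta|<1+\alpha\}$.

For $\alpha=\beta=0$, Fateev, Lukyanov and Zamolodchikov [2] turned (1.1) into a Baxter difference equation. They conjectured that its solutions $Q_\pm(u)$ determine the spectral determinants $D_\pm$ of the even and odd levels through

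$$
\partial_\lambda\log D_\pm=2i\,\partial_u\log Q_\mp\big|_{u=i}.\tag{1.2}
$$

The conjecture was extended to equal masses in [3, 4] and to unequal masses in [5].

Litvinov, Shestopalov and Slavnov [6] proved that the spectrum is simple and that the two sides of the unequal-mass identities have the same poles and residues. This left an entire function undetermined. Boldis, Gromov, Korchemsky and Testa [7] proved the identities in full and extended them to a larger class of symbols. Artemev, Katsevich and Meshcheriakov [8] proved a version with an external electric field.

All these identities exchange one unknown function for another. To use them, one solves the Baxter equation order by order at small or large $\lambda$. They also treat each value of the quark masses separately.

The purpose of this paper is to replace them by equations that contain only the determinants. Introduce the operators and the Källén function

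$$
\Lambda=s\partial_s,\qquad E=\Lambda+\alpha\partial_\alpha+\beta\partial_\beta,\qquad N=E+\partial_\alpha,\qquad \Delta=s^2-4\alpha s+4\beta^2 .\tag{1.3}
$$

In physical terms $N=-g^2\partial/\partial g^2$ at fixed $M,m_1,m_2$. Let $\rho=D_+/D_-$, and let $w_\pm$ be the logarithmic derivatives $\Lambda\log D_\pm$ in the normalization (2.8) below. We prove that everywhere in $\mathcal M$

$$
\Lambda(w_++w_-)+(w_+-w_-)^2-\frac{\Lambda\Delta}{\Delta}\,w_+=\frac{s}{\pi^2},\tag{1.4}
$$

$$
\Lambda Ew_--2(w_+-w_-)\,Ew_-=\frac1{\pi^2}\Big(s+\frac{\Delta}{2}\,N\log\rho\Big).\tag{1.5}
$$

Since $w_+-w_-=\Lambda\log\rho$, this is a closed system. We also prove that it has only one regular solution with the correct value at $s=0$. To our knowledge, no closed differential system for the mass dependence of the 't Hooft spectrum has been given before.

The general method goes back to Its, Izergin, Korepin and Slavnov [9]. For an integrable kernel, a vector field that annihilates the jump matrix of the Riemann–Hilbert problem yields a Lax equation. See [10, 11] for recent applications to deformed sine and Bessel kernels. Our contribution is to find such a field for the 't Hooft kernel, Eq. (4.1), and to derive its consequences. The overlap formulas of Proposition 2.1 are due to [6, 7], and we reprove them for completeness.

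Section 2 defines the determinants and states the theorems. Section 3 builds a matrix form of the $Q$-functions, and Section 4 derives its Lax pair. Section 5 proves (1.4) and (1.5). Section 6 contains the uniqueness proof and the applications, and Section 7 treats other symbols. Two appendices hold the auxiliary arguments.

## 2 The homogeneous equation and the spectral determinants

### 2.1 Operator form

We use the Fourier representation of [5, 6] with $p=\pi u/2$. Equation (1.1) becomes $L\phi=0$ in $L^2(\mathbb R,dp)$, where

$$
L=f+\beta S-sK,\qquad f(p)=\alpha+p\coth p,\tag{2.1}
$$

$$
S\phi(p)=\frac1{i\pi}\,\mathrm P\!\!\int\frac{\phi(p')\,dp'}{\sinh(p-p')},\qquad K\phi(p)=\frac1{2\pi^2}\int\frac{(p-p')\,\phi(p')\,dp'}{\sinh(p-p')}.\tag{2.2}
$$

Integrals without limits run over $\mathbb R$. The scalar product is antilinear in its first argument.

The operators $S$ and $K$ are Fourier multipliers with symbols $-\tanh\frac{\pi\xi}2$ and $\frac14\cosh^{-2}\frac{\pi\xi}2$. Hence $\|S\|=1$, and $K=\frac14(1-S^2)$ is positive and injective. On $\mathcal M$ we have $H=f+\beta S\ge c(1+|p|)$ with $c>0$. The kernel of $(1+|p|)^{-1/2}K(1+|p|)^{-1/2}$ is square integrable, so $H^{-1/2}KH^{-1/2}$ is Hilbert–Schmidt.

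The eigenvalues therefore satisfy $0<s_0\le s_1\le\cdots$ and $\sum s_n^{-2}<\infty$. Normalize the eigenfunctions by $(\phi_m,K\phi_n)=\delta_{mn}$. The spectral theorem gives

$$
(e,L^{-1}e')=\sum_{n\ge0}\frac{(e,\phi_n)(\phi_n,e')}{s_n-s},\qquad e,e'\in L^2,\tag{2.3}
$$

with absolute and locally uniform convergence away from the $s_n$.

### 2.2 Two spectral sectors

For real $s\ne0$ define

$$
e_1=\frac1{\cosh p},\qquad e_2=\Big(\frac p{i\pi}+\frac\beta s\Big)\frac1{\cosh p},\qquad q=\frac{\Delta}{4s}=\frac s4-\alpha+\frac{\beta^2}s .\tag{2.4}
$$

**Proposition 2.1** ([6, 7]). *Every eigenvalue is simple. With $e_2$ and $\Delta$ evaluated at $s=s_n$,*

$$
\begin{aligned}
&(e_2,\phi_n)=0,&& \Delta\,|(e_1,\phi_n)|^2=8\pi^2s_n&&\text{for even }n,\\
&(e_1,\phi_n)=0,&& s_n|(e_2,\phi_n)|^2=2\pi^2&&\text{for odd }n.
\end{aligned}\tag{2.5}
$$

A proof is given in Appendix A.

### 2.3 The determinants and the main results

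Define

$$
D(s)=\prod_{n\ge0}\Big(1-\frac s{s_n}\Big)e^{s/s_n},\qquad \rho(s)=\prod_{n\ge0}\Big(1-\frac s{s_n}\Big)^{(-1)^n}.\tag{2.6}
$$

The second product converges because $\sum(-1)^n/s_n$ does. The only further input is the integral

$$
h(\alpha,\beta)=\frac1{4\pi^2\beta}\int\log\frac{f(p)+\beta}{f(p)-\beta}\,\frac{dp}{\cosh^2p},\tag{2.7}
$$

which is real-analytic on $\mathcal M$, including the line $\beta=0$. We fix $w_\pm$ by

$$
w_++w_-=\Lambda\log D+\Big(\frac1{\pi^2}+\alpha h\Big)s-2\beta^2h,\qquad w_+-w_-=\Lambda\log\rho .\tag{2.8}
$$

Thus $w_\pm$ differ from $\Lambda\log D_\pm$ of [5, 6] by a common polynomial of degree at most one in $s$.

**Theorem 2.2.** *The functions $w_\pm$ are meromorphic in $s$ and, away from their poles, real-analytic in $(\alpha,\beta)\in\mathcal M$. They satisfy (1.4) and (1.5).*

**Theorem 2.3.** *Let $\tilde w_\pm$ be formal power series in $s$ with coefficients in $C^1(\mathcal M)$, both with constant term $-\beta^2h$. Define $\tilde\rho$ by $\Lambda\log\tilde\rho=\tilde w_+-\tilde w_-$ and $\tilde\rho|_{s=0}=1$. If these series satisfy (1.4), multiplied by $\Delta$, and (1.5), then they are the Taylor series of $w_\pm$. In particular, the two equations and the function $h$ determine every $s_n(\alpha,\beta)$.*

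The operators $E$ and $N$ are tangent to $\beta=0$. For equal masses the system therefore closes in the two variables $s$ and $\alpha$.

## 3 The inhomogeneous equation and the matrix $Q$-function

In this section and the next, $s$ is real, is not an eigenvalue, and $s\Delta\neq0$. We write

$$
t=\tanh p,\qquad \epsilon=p-\frac{i\pi}2,\qquad z=\frac1t=\tanh\epsilon,\qquad \sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

The solutions $\Phi_k=L^{-1}e_k$, $k=1,2$, are Schwartz functions (Appendix B). In the strip $0<\operatorname{Im}p<\pi$ consider the transforms

$$
C_0\Phi=\frac1{i\pi}\int\frac{\Phi(p')\,dp'}{\sinh(p-p')},\qquad C_1\Phi=\frac1{2\pi^2}\int\frac{(\epsilon-p')\,\Phi(p')\,dp'}{\sinh(p-p')}.\tag{3.1}
$$

Define a $2\times2$ matrix $\tilde Y$ by

$$
\begin{aligned}
\tilde Y_{1k}&=\delta_{1k}+\frac{\epsilon}{i\pi}\,\delta_{2k}+\cosh p\,\Big(sC_1-\frac\beta2C_0\Big)\Phi_k,\\
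\tilde Y_{2k}&=\delta_{2k}-\frac s2\cosh p\;C_0\Phi_k .
\end{aligned}\tag{3.2}
$$

Put $Y=e^{-\ell/2}\tilde Y$, where

$$
\ell(p)=\frac1{2\pi i}\int\gamma(p')\big[\coth(p-p')+\tanh p'\big]dp',\qquad \gamma=\log\frac{f-\beta}{f+\beta}.\tag{3.3}
$$

One has $\ell(i\pi/2)=0$, $\ell'(i\pi/2)=2\pi i\beta h$, and $\ell(p+i\pi)-\ell(p)=\gamma(p)$ for real $p$.

Let $\mathcal G$ be the class of functions that are holomorphic in the strip, smooth on its closure, and, with all their derivatives, $O(|p|^{-j}e^{|\operatorname{Re}p|})$ at infinity for every $j$. By Appendix B, the entries of $Y$ and their derivatives in $s,\alpha,\beta$ belong to $\mathcal G$.

**Proposition 3.1.** *We have $Y(i\pi/2)=I$ and $\det Y=1$. For real $p$,*

$$
Y(p+i\pi)=J(p)Y(p),\qquad J=\frac{(f-\frac s2)I+W}{\sqrt{f^2-\beta^2}},\qquad W=\begin{pmatrix}0&f-\frac s4-\frac{\beta^2}s\\-s&0\end{pmatrix}.\tag{3.4}
$$

*If a matrix $Z$ with entries in $\mathcal G+t\mathcal G+\dots+t^m\mathcal G$ satisfies the same boundary relation, then $Y^{-1}Z$ is a polynomial in $t$ of degree at most $m$.*

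*Proof.* Fix $k$ and drop it from $\Phi_k$. Below, the upper sign refers to the point $p+i\pi$ and the lower sign to the real point $p$. By the Sokhotski formula, the boundary values of $\cosh p\,C_0\Phi$ and $\cosh p\,C_1\Phi$ are

$$
\cosh p\,(S\Phi\pm\Phi)\qquad\text{and}\qquad \cosh p\,\big[K\Phi\mp\tfrac14(S\Phi\pm\Phi)\big].
$$

Put $\eta=\cosh p\,\Phi$ and $\theta=\delta_{2k}-\frac s2\cosh p\,S\Phi$. Eliminating $K\Phi$ by means of $L\Phi=e_k$, we find the boundary values

$$
\tilde Y_{1k}=\Big(f-\frac s4\mp\frac\beta2\Big)\eta+\Big(\pm\frac12-\frac\beta s\Big)\theta,\qquad \tilde Y_{2k}=\theta\mp\frac s2\,\eta .\tag{3.5}
$$

Comparing coefficients of $\eta$ and $\theta$ gives

$$
(f+\beta)\,\tilde Y(p+i\pi)=\big[(f-\tfrac s2)I+W\big]\tilde Y(p).
$$

Together with the jump of $\ell$, this is (3.4). Note also that $\det J=1$.

Now take a function that is holomorphic in the strip except for a pole of order at most $m$ at $i\pi/2$, has equal continuous boundary values, and is $o(e^{2|\operatorname{Re}p|})$. By Morera's theorem it is a meromorphic function of $e^{2p}$, and its singularities at $0$ and $\infty$ are removable. It is therefore a polynomial in $t$ of degree at most $m$.

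Applied to $\det Y$, this shows that $\det Y$ is constant. Since $\cosh(i\pi/2)=0$, we have $Y(i\pi/2)=I$, so the constant is $1$. The entries of $Y^{-1}$ then lie in $\mathcal G$, and the same argument applies to $Y^{-1}Z$. ∎

Relation (3.4) is a first-order form of the Baxter equation of [5, 6], with $f\eta$ in the role of $Q$.

The matrix $J$ is even in $p$ and satisfies $\sigma_3J\sigma_3=J^{-1}$. Hence $\sigma_3Y(i\pi-p)\sigma_3$ also solves (3.4), and by Proposition 3.1 it equals $Y(p)$. In the expansion

$$
Y=I+zY_1+z^2Y_2+\cdots
$$

at $p=i\pi/2$, the matrix $Y_1$ is therefore off-diagonal and $Y_2$ is diagonal.

Let $m_{jk}=(e_j,L^{-1}e_k)$. Expanding (3.2) to first order in $\epsilon$ gives

$$
Y_1=\frac1{i\pi}\left[\sigma_+-\frac s2\begin{pmatrix}m_{21}&m_{22}\\m_{11}&m_{12}\end{pmatrix}\right]-i\pi\beta h\,I .
$$

The off-diagonal entries can be written as

$$
Y_1=-i\pi\begin{pmatrix}0&v_-/s\\v_+/q&0\end{pmatrix},\qquad v_+=-\frac{\Delta}{8\pi^2}\,m_{11},\qquad v_-=\frac s{\pi^2}-\frac{s^2}{2\pi^2}\,m_{22}.\tag{3.6}
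$$

The vanishing of the diagonal entries means that $s\,m_{12}=2\pi^2\beta h$. As $s\to0$ we have $se_2\to\beta e_1$, so

$$
m_{11}\big|_{s=0}=2\pi^2h,\qquad v_\pm\big|_{s=0}=-\beta^2h .\tag{3.7}
$$

The first formula holds for $\beta\ne0$, and for $\beta=0$ by continuity. We write $v=v_+-v_-$.

## 4 The Lax pair

The matrix $J$ depends only on the ratios $f:s:\beta$. It is therefore annihilated by any vector field that rescales these three quantities at a common rate. Such a field exists with $i\pi$-periodic coefficients:

$$
\mathcal V=t\,\partial_p-(1-t^2)E-\partial_\alpha .\tag{4.1}
$$

Indeed,

$$
\mathcal Vf=\Big(1-\frac{p}{\sinh p\cosh p}\Big)-\frac{\alpha}{\cosh^2p}-1=-(1-t^2)f,
$$

and clearly $\mathcal Vs=-(1-t^2)s$ and $\mathcal V\beta=-(1-t^2)\beta$.

The second Lax operator comes from the differentiation formula for the confluent hypergeometric functions that solve the Baxter equation in [2]. In our variables it involves

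$$
A=\frac{t}{i\pi}W-\frac{\sigma_++\sigma_3}2=\frac{\epsilon\,\sigma_+-t\,\Sigma}{i\pi}-\frac{\sigma_3}2,\qquad \Sigma=\begin{pmatrix}0&q\\s&0\end{pmatrix}.\tag{4.2}
$$

**Proposition 4.1.** *There is a scalar $b(s,\alpha,\beta)$ such that*

$$
\Lambda Y=AY+Y\Omega,\qquad \mathcal VY=YB,\tag{4.3}
$$

$$
\Omega=\frac t{i\pi}\Sigma+\Big(\frac12-v\Big)\sigma_3,\qquad B=-i\pi t\begin{pmatrix}0&Ev_-/s\\Ev_+/q&0\end{pmatrix}+b\,\sigma_3 .\tag{4.4}
$$

*These matrices satisfy*

$$
\mathcal V\Omega-\Lambda B+[B,\Omega]=0 .\tag{4.5}
$$

*Proof.* We have $A(p+i\pi)=A(p)+\sigma_+$, and $W$ commutes with $J$. For real $p$, therefore,

$$
A(p+i\pi)J-JA(p)=\tfrac12\{\sigma_+,J\}-\tfrac12[\sigma_3,J]
=\frac1{\sqrt{f^2-\beta^2}}\begin{pmatrix}-\frac s2&\frac{\beta^2}s-\frac s4\\[2pt]-s&-\frac s2\end{pmatrix}=\Lambda J .
$$

It follows that $\Lambda Y-AY$ satisfies the boundary relation (3.4). So does $\mathcal VY$, because $\mathcal VJ=0$ and $\mathcal V$ commutes with the shift by $i\pi$. By Proposition 3.1, the matrices $\Omega$ and $B$ defined by (4.3) are polynomials in $t$. We find them by expanding at $z=0$.

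The first equation, at orders $z^{-1}$ and $z^0$, gives

$$
\Omega=\frac{t}{i\pi}\Sigma+\frac{\sigma_3}2-\frac1{i\pi}[Y_1,\Sigma].
$$

By (3.6), $[Y_1,\Sigma]=i\pi v\,\sigma_3$, which proves the formula for $\Omega$.

In the variable $z$ we have $\mathcal V=(z^{-2}-1)(z\partial_z+E)-\partial_\alpha$. Hence

$$
B=t\,(1+E)Y_1+(2+E)Y_2-Y_1(1+E)Y_1 .
$$

Since $Es=s$ and $Eq=q$, the coefficient of $t$ is the one in (4.4). The constant term is diagonal, and it is traceless because $\det Y=1$.

Finally, $\mathcal VW=-(1-t^2)W$ and $\mathcal Vt=(1-t^2)t$, so $\mathcal VA=0$. Also $[\mathcal V,\Lambda]=0$. Cross-differentiating (4.3) gives (4.5). ∎

## 5 Closed equations for the determinants

We now prove Theorem 2.2. The functions $v_\pm$ continue meromorphically in $s$ and are jointly analytic in $(s,\alpha,\beta)$ away from the spectrum, since $L^{-1}$ is. Identities obtained for real $s$ therefore extend to complex $s$.

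### 5.1 The equation in the spectral parameter

The first equation in (4.3), at order $z$, reads

$$
\Lambda Y_1=\frac1{i\pi}\big(\sigma_++[Y_2,\Sigma]\big)+(v-1)\,\sigma_3Y_1 .
$$

Multiply by $\Sigma$ and take the trace. The unknown $Y_2$ drops out, and we obtain

$$
s\,\Lambda\frac{v_-}s+q\,\Lambda\frac{v_+}q=\frac s{\pi^2}+v-v^2 .
$$

Because $1+\Lambda q/q=\Lambda\Delta/\Delta$, this is

$$
\Lambda(v_++v_-)+v^2-\frac{\Lambda\Delta}{\Delta}\,v_+=\frac s{\pi^2}.\tag{5.1}
$$

### 5.2 Identification with the determinants

The function $se_2$ is linear in $s$. By (2.3) and (3.6), each of $v_+$ and $v_--s/\pi^2$ is thus a locally uniformly convergent sum $\sum_nP_n(s)/(s-s_n)$, with polynomials $P_n$ of degree at most two. By (2.5), $P_n(s_n)=s_n$ in the corresponding sector and $P_n(s_n)=0$ in the other.

Subtract from every summand its Taylor polynomial of degree one at $s=0$. With (3.7), this gives

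$$
v_\pm=-\beta^2h+\kappa_\pm s+\sum_{(-1)^n=\pm1}\frac{s^2}{s_n(s-s_n)},\tag{5.2}
$$

where $\kappa_\pm$ do not depend on $s$. Equation (5.1) fixes both constants.

By (3.6) and (3.7), the last term on the left of (5.1) equals $\Lambda\Delta\,m_{11}/(8\pi^2)=-\alpha hs+O(s^2)$. The order $s$ of (5.1) therefore gives

$$
\kappa_++\kappa_-=\pi^{-2}+\alpha h .
$$

Next let $s\to-\infty$. Dominated convergence in (5.2) shows that $v_\pm$ and $\Lambda v_\pm$ are $o(s^2)$. Then (5.1) forces $v/s\to0$. On the other hand,

$$
\frac vs=\kappa_+-\kappa_-+\sum_n\frac{(-1)^n}{s_n}+\sum_n\frac{(-1)^n}{s-s_n}.
$$

The last series is alternating, so it is bounded by $1/(|s|+s_0)$. Hence $\kappa_+-\kappa_-=-\sum(-1)^n/s_n$, which means that $v=\Lambda\log\rho$.

Comparing with (2.8), we conclude that $v_\pm=w_\pm$. This proves (1.4) and the analyticity statement. It also shows that (3.6) is the unequal-mass FLZ identity in our normalization, with all constants explicit.

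### 5.3 The equation in the quark masses

Consider the $(1,2)$ entry of (4.5). Using $\mathcal V(tq)=t$ and dividing by $t$, we get

$$
\frac{1+2bq}{i\pi}+i\pi\,(\Lambda+1-2v)\,\frac{Ev_-}{s}=0 .
$$

Equivalently,

$$
\pi^2(\Lambda-2v)\,Ev_-=s+\frac\Delta2\,b .\tag{5.3}
$$

At $t=0$ the field $\mathcal V$ reduces to $-N$, so the $(1,1)$ entry of (4.5) gives

$$
\Lambda b=Nv=\Lambda N\log\rho .
$$

Suppose $\beta\ne0$. Equation (5.3) continues $b$ meromorphically in $s$. Since $\Delta|_{s=0}=4\beta^2\ne0$ and $v|_{s=0}=0$, it shows that $b$ vanishes at $s=0$. So does $N\log\rho$, because $\rho(0)=1$. Therefore $b=N\log\rho$, and (5.3) is (1.5).

The case $\beta=0$ follows by continuity. This completes the proof of Theorem 2.2. ∎

## 6 Uniqueness and spectral sums

Write $w_\pm=\sum_{k\ge0}w_{\pm,k}s^k$. For $k\ge2$ the coefficients are the spectral sums of [2, 4, 5]:

$$
G^{(k)}_\pm=\sum_{(-1)^n=\pm1}\lambda_n^{-k}=-(2\pi^2)^k\,w_{\pm,k}.
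$$

We put $E_0=\alpha\partial_\alpha+\beta\partial_\beta$ and $N_0=E_0+\partial_\alpha$.

### 6.1 The recursion

*Proof of Theorem 2.3.* For any solution in the stated class, let $u_k=\tilde w_{+,k}+\tilde w_{-,k}$ and $d_k=\tilde w_{+,k}-\tilde w_{-,k}$. By assumption $d_0=0$. Suppose that all coefficients of order less than $k\ge1$ are known.

The order $s^k$ of (1.4), multiplied by $\Delta$, expresses $4\beta^2k\,u_k$ through these coefficients. This determines $u_k$ for $\beta\ne0$, and everywhere by continuity.

At order $s^k$ of (1.5), the terms containing coefficients of order $k$ are

$$
k(k+E_0)\,\tilde w_{-,k}+2d_k\,E_0(\beta^2h)-\frac{2\beta^2}{\pi^2k}(k+N_0)\,d_k .
$$

Substituting $\tilde w_{-,k}=(u_k-d_k)/2$, we obtain

$$
(X_k+c_k)\,d_k=R_k,\qquad X_k=kE_0+\frac{4\beta^2}{\pi^2k}N_0,\qquad c_k=k^2+\frac{4\beta^2}{\pi^2}-4E_0(\beta^2h).\tag{6.1}
$$

Here $R_k$ is a continuous function built from $u_k$, the lower coefficients and their first derivatives.

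Let $x_\tau$ be the trajectory of $-X_k$ that starts at $x\in\mathcal M$. In terms of $a_j=1+\alpha_j$ it obeys

$$
\dot\beta=-\Big(k+\frac{4\beta^2}{\pi^2k}\Big)\beta,\qquad \dot a_j=k-\Big(k+\frac{4\beta^2}{\pi^2k}\Big)a_j .
$$

Thus $\beta\to0$, while both $a_j$ stay positive and tend to $1$. The trajectory remains in $\mathcal M$ and converges to $\alpha=\beta=0$, where $c_k=k^2>0$. Since $d_k$ is bounded near that point, integration of (6.1) gives

$$
d_k(x)=\int_0^\infty R_k(x_\tau)\exp\Big(-\int_0^\tau c_k(x_{\tau'})\,d\tau'\Big)d\tau .\tag{6.2}
$$

By induction there is at most one solution, and Theorem 2.2 supplies one. The $s_n$ are the poles of the meromorphic continuation of $w_+-w_-$. ∎

The proof is constructive. Starting from $h$, each order costs one quadrature, and no $Q$-function is needed.

### 6.2 Spectral sums at the FLZ point

**Corollary 6.1.** *Let $k\ge2$. Every Taylor coefficient of $G^{(k)}_\pm$ in the variables $\hat\alpha=\alpha/\pi^2$, $\hat\beta=\beta/\pi^2$ at the origin belongs to the ring $\mathcal R=\mathbb Q[\pi^2,\zeta(3),\zeta(5),\dots]$.*

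*Proof.* The Taylor coefficients of $\beta^2h$ in these variables are rational multiples of $\pi^{2j}I_j$, where

$$
I_j=\int\frac{\tanh^jp}{p^j\cosh^2p}\,dp,\qquad j\ge1 .
$$

Near each pole $p=i\pi(n+\frac12)$, the function $\tanh^jp/\cosh^2p$ is the derivative of $\tanh^{j+1}p/(j+1)$. Its principal part thus has rational coefficients and contains only the powers $-l-1$ with $1\le l\le j+1$ and $j+l$ odd. Summing the residues in the upper half-plane shows that $I_j$ is a rational combination of $\zeta(2r+1)/\pi^{2r}$ with $1\le r\le j$. Hence $\pi^{2j}I_j\in\mathcal R$.

In the variables $\lambda,\hat\alpha,\hat\beta$ the right-hand sides of (1.4) and (1.5) are

$$
2\lambda\qquad\text{and}\qquad 2\lambda+2(\lambda^2-2\hat\alpha\lambda+\hat\beta^2)(\pi^2E+\partial_{\hat\alpha})\log\rho .
$$

The system therefore has coefficients in $\mathbb Q[\pi^2]$. Run the recursion of Section 6.1 in powers of $\lambda$. Its first step is an exact division by $k\hat\beta^2$. In its second step, $X_k+c_k$ multiplies a monomial of degree $m$ by $k(k+m)$ and adds terms of higher degree with coefficients in $\mathcal R$. Induction on $k$ and $m$ proves the claim. ∎

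As a check, take $\beta=0$. Then (3.6) and (3.7) give $w_{-,1}=\pi^{-2}$ and $w_{+,1}=\alpha h$. At $\alpha=0$ they also give $w_{+,2}=-h/4$, with $h=7\zeta(3)/\pi^4$. At this point $E=\Lambda$, and the orders $s^2$, $s^3$ of (1.5) and the order $s^3$ of (1.4) yield

$$
w_{-,2}=-\frac1{2\pi^4},\qquad w_{-,3}=\frac1{3\pi^6}-\frac1{18\pi^4},\qquad w_{+,3}=\frac1{6\pi^4}-\frac h{2\pi^2}.
$$

Therefore

$$
G^{(2)}_+=7\zeta(3),\qquad G^{(2)}_-=2,\qquad G^{(3)}_+=28\zeta(3)-\tfrac43\pi^2,\qquad G^{(3)}_-=\tfrac49\pi^2-\tfrac83 .
$$

These are the values that FLZ [2] obtained from the Baxter equation.

### 6.3 Dependence of the meson masses on the coupling

**Corollary 6.2.** *At fixed $m_1$ and $m_2$,*

$$
\Delta(s_n)\,\frac{\partial M_n^2}{\partial g^2}=-4\pi s_n\,(Ew_\mp)(s_n),\tag{6.3}
$$

*where $w_-$ is taken for even $n$ and $w_+$ for odd $n$.*

*Proof.* We have $\pi\,\partial M_n^2/\partial g^2=s_n-N_0s_n$. The residues of $w_+-w_-$ and of $N\log\rho$ at $s_n$ are $(-1)^ns_n$ and $(-1)^n(s_n-N_0s_n)$.

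For even $n$, the function $w_-$ is regular at $s_n$, and the residue of (1.5) is (6.3). For odd $n$, apply $E$ to (1.4) and subtract (1.5):

$$
\Big(\Lambda+2w_+-2w_--\frac{\Lambda\Delta}{\Delta}\Big)Ew_+=-\frac{\Delta}{2\pi^2}N\log\rho .
$$

The function $Ew_+/\Delta=-(2+E)m_{11}/(8\pi^2)$ is regular at the odd levels. Taking the residue again gives (6.3). ∎

At $\alpha=\beta=0$, equations (5.2) and (6.3) give

$$
\frac{\partial s_n}{\partial\alpha}=s_n+2+2(-1)^n+4\pi^2\sum_{m-n\ \mathrm{odd}}\left[\frac1{s_m}-\frac{s_m}{(s_n-s_m)^2}\right].\tag{6.4}
$$

The left-hand side is the expectation value of $1/(x(1-x))$ in the $n$-th state. It is thus fixed by the mass of that state and the masses of the states of opposite parity.

## 7 Other FLZ-integrable symbols

The Lax pair does not depend on the particular form of $f$. Let

$$
f=\alpha+p\,a(p)+r(p),
$$

where $a$ and $r$ are real rational functions of $e^{2p}$ with finite limits as $p\to\pm\infty$. Assume that $f$ is smooth on $\mathbb R$ and that $f-|\beta|\ge c(1+|p|)$. Examples are the Ising symbol $a=\tanh p$ and the symbol $a=\coth p+\mathrm{const}$ of the model in an electric field [6–8], wherever this bound holds. Define $Y$ by (3.2) and (3.3).

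**Proposition 7.1.** *Set*

$$
A=\frac{W}{i\pi a}-\frac{\sigma_++\sigma_3}2,\qquad \mathcal V=\frac1a\,\partial_p+\frac{a'}{a^2}\,E-\Big(1+\big(\tfrac ra\big)'\Big)\partial_\alpha .
$$

*Then (4.3) and (4.5) hold with matrices $\Omega$ and $B$ that are rational in $e^{2p}$. Their poles lie at the zeros of $a$ and the poles of $r/a$.*

*Proof.* Proposition 3.1 uses only the lower bound on $f$ and the boundedness of its derivatives, so it remains valid. Since $f(p+i\pi)=f(p)+i\pi a(p)$, we still have $A(p+i\pi)=A(p)+\sigma_+$. The field $\mathcal V$ multiplies each of $f,s,\beta$ by $a'/a^2$, and it multiplies $1/a$ by $-a'/a^2$. Hence $\mathcal VJ=0$ and $\mathcal VA=0$.

As before, $\Lambda Y-AY$ and $\mathcal VY$ satisfy (3.4). Multiply them by a polynomial in $t$ that removes their finitely many poles other than $i\pi/2$, and apply Proposition 3.1. Cross-differentiation gives (4.5). ∎

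## 8 Concluding remarks

For all physical quark masses, the spectral determinants of the 't Hooft model satisfy the closed system (1.4)–(1.5). They are its only regular solution with the initial value (2.7)–(3.7), that is, $w_\pm|_{s=0}=-\beta^2h$. The FLZ identities appear as the first Taylor coefficient of a matrix function, and the Lax pair of that function supplies the equations that close them.

For the symbols of Section 7 we have proved only the Lax pair. We have not reduced its compatibility condition to equations for the determinants alone. It would also be interesting to use (1.4)–(1.5) for the continuation to complex quark masses and for the large-$s$ expansion.

## Appendix A. Proof of Proposition 2.1

We follow the commutator method of [6, 7]. Write $e\,e'^*$ for the operator $\phi\mapsto(e',\phi)\,e$. The kernels (2.2) and the symbol of $S$ give

$$
i\pi[t,S]=e_1e_1^*,\qquad i\pi[p,S]=2\pi^2K,\qquad Se_1=\frac{2p}{i\pi}\,e_1=2\Big(e_2-\frac\beta se_1\Big).
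$$

The kernel of $[t,K]$ is $(p-p')e_1(p)e_1(p')/(2\pi^2)$. We also have $tf=p+\alpha t$ and $KtS-StK=\frac14\big([t,S]+S[t,S]S\big)$. Together these relations imply

$$
i\pi[t,L]=\frac s2\big(e_1e_2^*+e_2e_1^*\big),\tag{A.1}
$$

$$
i\pi\,(LtS-StL)=2\pi^2K-q\,e_1e_1^*-s\,e_2e_2^*+\beta\big(e_1e_2^*+e_2e_1^*\big).\tag{A.2}
$$

Let $s$ be an eigenvalue. The left-hand sides have zero matrix elements between vectors of the eigenspace. By (A.1), the image of the eigenspace under $\phi\mapsto\big((e_1,\phi),(e_2,\phi)\big)$ is isotropic for a nondegenerate Hermitian form on $\mathbb C^2$. Its dimension is therefore at most one. By (A.1) and (A.2),

$$
2\pi^2(\phi,K\phi)=q\,|(e_1,\phi)|^2+s\,|(e_2,\phi)|^2,\tag{A.3}
$$

so this map is injective. Hence the eigenvalue is simple.

The antiunitary map $\phi(p)\mapsto\overline{\phi(-p)}$ commutes with $L$ and fixes $e_1$ and $e_2$. We may thus choose $\phi_n$ so that both overlaps are real. Then (A.1) says that their product vanishes, and by (A.3) exactly one of them is zero. Simple eigenprojections depend continuously on the masses and $\mathcal M$ is connected, so it is the same overlap throughout $\mathcal M$.

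At $\beta=0$, the function $e_1$ is even and $e_2$ is odd. It remains to show that $\phi_n$ has parity $(-1)^n$ there. The kernel $2p/\sinh p$ is the convolution square of $1/\cosh p$, which is strictly totally positive by Cauchy's determinant formula. Apply the Perron–Frobenius theorem to the exterior powers of $f^{-1/2}Kf^{-1/2}$, as in the classical oscillation theory [12]. It shows that $\det[\phi_j(p_k)]_{j,k=0}^n$ has constant sign for $p_0<\dots<p_n$, when the $\phi_j$ are taken real.

Reflection reverses the order of the points. The product of the parities of $\phi_0,\dots,\phi_n$ is therefore $(-1)^{n(n+1)/2}$, so $\phi_n$ has parity $(-1)^n$. Now (A.3) gives (2.5). ∎

## Appendix B. Regularity and growth

**The resolvent.** Let $U(x,y)\phi(p)=e^{iyp}\phi(p+x)$. Schwartz functions are exactly the $\phi$ for which $U(x,y)\phi$ is a smooth $L^2$-valued function of $(x,y)$.

All derivatives of positive order of $f$, and of the symbols of $S$ and $K$, are bounded. Hence $ULU^{-1}-L$ is a bounded operator that is norm-smooth in $(x,y,s,\alpha,\beta)$. Away from the spectrum, $UL^{-1}U^{-1}$ is then norm-smooth too. It follows that $L^{-1}$ preserves Schwartz space, with smooth dependence on the parameters. Taking residues in $s$ shows that the $\phi_n$ are Schwartz functions.

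**The transforms.** On the line $\operatorname{Im}p=y$, the transform $C_0$ is a Fourier multiplier with symbol $-e^{(\pi/2-y)\xi}/\cosh\frac{\pi\xi}2$. The symbol of $C_1$ is a combination of this function and its $\xi$-derivative. Both symbols and all their $\xi$-derivatives are bounded uniformly for $0\le y\le\pi$.

Therefore $C_0\Phi_k$ and $C_1\Phi_k$ are smooth in the closed strip and rapidly decreasing with all derivatives. The entries of $\tilde Y$ and their parameter derivatives thus lie in $\mathcal G$.

**The scalar factor.** The function $\gamma$ and all its derivatives in $p,\alpha,\beta$ are $O(1/(1+|p|))$. From (3.3),

$$
\ell'(p)=-\frac1{2\pi i}\int\frac{\gamma(p')\,dp'}{\sinh^2(p-p')} .
$$

Subtract from $\gamma(p')$ its Taylor polynomial of degree one at $\operatorname{Re}p$. The kernel has bounded integrals against $1$ and $p'-\operatorname{Re}p$, and the remainder is controlled by $|\sinh(x+iy)|\ge|\sinh x|$. This gives $\ell'=O(1/(1+|p|))$ uniformly in the closed strip.

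Further derivatives fall on $\gamma$ and obey the same bound. Hence $\ell=O(\log(2+|p|))$, and $e^{-\ell/2}$ and its derivatives grow at most polynomially. Multiplication by this factor preserves $\mathcal G$.

## References

[1] G. 't Hooft, *A two-dimensional model for mesons*, Nucl. Phys. B 75 (1974) 461.

[2] V. A. Fateev, S. L. Lukyanov and A. B. Zamolodchikov, *On mass spectrum in 't Hooft's 2D model of mesons*, J. Phys. A 42 (2009) 304012, arXiv:0905.2280.

[3] F. Ambrosino and S. Komatsu, *2d QCD and integrability, Part I: 't Hooft model*, arXiv:2312.15598.

[4] A. Litvinov and P. Meshcheriakov, *Meson mass spectrum in QCD₂ 't Hooft's model*, arXiv:2409.11324.

[5] A. Artemev, A. Litvinov and P. Meshcheriakov, *QCD₂ 't Hooft model: 2-flavour mesons spectrum*, arXiv:2504.12081.

[6] A. Litvinov, E. Shestopalov and N. Slavnov, *FLZ integrability in the 't Hooft model*, arXiv:2611.21787.

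[7] B. Boldis, N. Gromov, G. P. Korchemsky and A. Testa, *Localization identities for spectral determinants: two-dimensional QCD and Ising field theory*, arXiv:2611.21724.

[8] A. Artemev, A. Katsevich and P. Meshcheriakov, *'t Hooft meets tHeta: Solving QCD₂ in an electric field*, arXiv:2612.49196.

[9] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B 4 (1990) 1003.

[10] T. Claeys and S. Tarricone, *On the integrable structure of deformed sine kernel determinants*, arXiv:2309.03803.

[11] G. Ruzza, *Bessel kernel determinants and integrable equations*, arXiv:2401.11213.

[12] S. Karlin, *Total Positivity*, Vol. I, Stanford University Press, 1968.
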